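# Equilibria of Network Congestion Games from Logarithmically Many Payoff Queries

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many payoff queries are needed to find an exact pure Nash equilibrium of a symmetric network congestion game with $n$ players, $m$ edges and unknown costs. Fearnley, Gairing, Goldberg and Savani showed that $mn$ queries suffice on directed acyclic graphs, if queries may omit players. They asked whether the dependence on $n$ can be made sublinear.

We give a deterministic algorithm that uses $O(m\log(2+nD/m))$ queries, where $D\le m$ is the length of a longest route. In particular, $O(m\log n)$ queries suffice. The algorithm never omits a player and reads only one payoff per query. Among deterministic algorithms that read one payoff per query, it is optimal for all $m$, $n$ and $D$. For parallel links we determine the payoff query complexity up to a constant factor: it is $\Theta(m/n+\log n)$.

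## 1. Introduction

### 1.1 The model

Let $G$ be a directed acyclic multigraph (DAG) with $m\ge2$ edges, an origin $o$ and a destination $d$. A *route* is a directed $o$–$d$ path. The *depth* $D$ is the largest number of edges on a route.

Each of $n\ge2$ players chooses a route. Each edge $e$ has a nondecreasing cost function $f_e:\{1,\dots,n\}\to\mathbb R_{\ge0}$. If $x_e$ players use edge $e$, a player on route $R$ pays $\sum_{e\in R}f_e(x_e)$. A profile is a *pure Nash equilibrium* if no player can lower her cost by changing route. In the case of *parallel links*, every edge goes from $o$ to $d$.

The algorithm knows $G$ and $n$, but not the costs. We use three kinds of query.

- A *payoff query* assigns a route to each of the $n$ players and returns every player's cost. This is called a normal query in [1].
- A *single-payoff query* is the same, but returns only the cost of player 1.
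- An *under-query* uses fewer than $n$ players.

Randomized algorithms must succeed with probability at least $2/3$.

### 1.2 Previous results

Fearnley, Gairing, Goldberg and Savani [1, Section 5] proved the following bounds. To my knowledge, none has been improved since.

- **DAGs.** There is an algorithm with $mn$ queries, most of them under-queries. The authors leave open whether the complexity is sublinear in $n$.
- **Parallel links.** There is an algorithm with $O\big(\log n\cdot\frac{\log^2m}{\log\log m}+m\big)$ payoff queries. The authors ask whether the factor multiplying $\log n$ can be improved, and consider it unlikely that its dependence on $m$ can be removed.
- **Lower bounds.** Two links require $\log n$ queries, and one player on $m$ links requires $m$ queries.

An equilibrium can be found by minimizing Rosenthal's potential [2], which here is a convex-cost flow problem [3]. General methods for such problems assume that individual edge costs can be evaluated, which payoff queries do not directly allow. Even with that access, they give weaker guarantees than we need. Proximity scaling [4] tabulates each function at order $m$ points per scale, giving $O(m^2\log n)$ evaluations. Dong, Jiang, Lee, Padmanabhan and Ye [5] minimize decomposable Lipschitz convex functions with $O(m\log(m/\epsilon))$ subgradient calls, but only to accuracy $\epsilon$. That does not give an exact equilibrium for arbitrary real costs.

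### 1.3 New results

**Theorem 1 (DAGs).** A deterministic algorithm finds an exact pure Nash equilibrium with at most
$$10m\log_2(1+4nD/m)+20m=O(m\log n)$$
single-payoff queries. The equilibrium minimizes Rosenthal's potential. If profiles are written as lists of routes with multiplicities, the algorithm uses $\mathrm{poly}(m,\log n)$ arithmetic operations.

**Theorem 2 (lower bounds for DAGs).** Let $m,n\ge2$.

(a) For every $1\le D\le m$, there is a DAG with at most $m$ edges and depth at most $D$ on which every deterministic algorithm needs $\Omega(m\log(2+nD/m))$ single-payoff queries to find a pure equilibrium.

(b) There is a DAG with at most $m$ edges on which every randomized algorithm needs $\Omega(m+\log n)$ payoff queries to find a pure equilibrium.

**Theorem 3 (parallel links).** For all $m,n\ge2$, the deterministic and randomized payoff query complexities of finding a pure equilibrium on $m$ parallel links are both $\Theta(m/n+\log n)$.

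Theorems 1 and 3 answer the two questions from [1] stated above. Theorem 1 improves the dependence on $n$ exponentially, loses nothing in $m$, and uses weaker queries.

In [1] the two lower bounds are combined and written as $\log n+m$. The term $m$ there comes from one-player games, so it does not conflict with Theorem 3.

One gap remains. On general DAGs, when all players' payoffs are returned, our upper and lower bounds differ by a factor $O(\min\{m,\log n\})$.

Theorem 1 has two independent ingredients. Section 3 solves convex-cost flow exactly with an optimal number of evaluations of edge costs. Section 4 simulates each evaluation with two single-payoff queries.

## 2. Flows and certificates

This section is standard; see [2, 3].

A *flow* is a nonnegative integer $o$–$d$ flow of value $n$. Since $G$ is acyclic, the flows are exactly the load vectors of profiles. Thus every flow satisfies $x_e\le n$ and $\sum_e x_e\le nD$. A flow can be decomposed efficiently into at most $m$ distinct routes with multiplicities.

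A *tension* is a vector of the form $v_{(p,q)}=\pi(q)-\pi(p)$, where $\pi$ is a real function on the vertices. For every flow $x$ we have $\sum_e x_ev_e=n(\pi(d)-\pi(o))$. Hence, for any flows $x,x'$ and tensions $v,v'$,
$$\sum_e(x_e-x'_e)(v_e-v'_e)=0.\tag{1}$$

Let $f=(f_e)$ be nondecreasing real functions on the positive integers, possibly taking negative values. Set $f_e(0)=-\infty$. Rosenthal's potential is $\Phi(x)=\sum_e\sum_{k=1}^{x_e}f_e(k)$. A flow $x$ and a tension $v$ form a *certified pair* for $f$ if
$$f_e(x_e)\le v_e\le f_e(x_e+1)\qquad\text{for all }e.\tag{2}$$

**Lemma 4.** A certified pair exists. If $(x,v)$ is certified, then $x$ minimizes $\Phi$, and every profile with loads $x$ is a pure Nash equilibrium.

*Proof.* Let $x$ minimize $\Phi$. For each edge $e$, take a forward arc of length $f_e(x_e+1)$ and, if $x_e>0$, a backward arc of length $-f_e(x_e)$. The two arcs of one edge have nonnegative total length. Pushing one unit around any other simple cycle gives a flow, and changes $\Phi$ by the length of the cycle. So there is no negative cycle, and shortest-path potentials give a tension satisfying (2).

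Conversely, (2) implies $\Phi(x')-\Phi(x)\ge\sum_ev_e(x'_e-x_e)=0$ for every flow $x'$. A unilateral deviation changes the deviator's cost by exactly the change in $\Phi$, so no deviation is profitable. ∎

If the $f_e$ are explicit step functions, minimizing $\Phi$ is a linear minimum-cost flow problem with one arc per step. A certified pair can then be computed in strongly polynomial time [6].

For a game with $n$ players, we extend the costs by $f_e(k)=f_e(n)$ for $k>n$. We also write $f_e(\infty)=f_e(n)$.

## 3. Convex-cost flow with few evaluations

A *probe* returns $f_e(k)$ for a chosen edge $e$ and load $k$.

**Proposition 5.** For arbitrary nondecreasing real costs, a certified pair can be found deterministically with at most
$$5m\log_2(1+4nD/m)+8m$$
probes and $\mathrm{poly}(m,\log n)$ arithmetic operations.

The algorithm guesses the unknown costs, solves the guessed problem, and refines one interval of loads. It cannot tell which intervals are close to the true solution. However, identity (1) shows that a suitably weighted share of the candidate intervals must be close. We turn these weights into a deterministic choice by accumulating charges, in the style of primal–dual covering algorithms [7].

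### 3.1 Cells

Let $L\in\{1,2,4,\dots\}$ be minimal with $L\ge nD/m$. Then $L\le1+2nD/m$.

For each edge we maintain a partition of the positive integers into *cells* $[a,b)=\{a,\dots,b-1\}$. The *width* of a cell is $b-a$. The last cell has $b=\infty$ and is called the *tail*. For every cell of edge $e$, we know $f_e(a)$ and $f_e(b)$.

Initially each edge has the cells $[1,L+1)$ and $[L+1,\infty)$. This takes at most $3m$ probes. *Splitting* a cell takes one more probe:

- A finite cell of width at least 2 is split into its two halves.
- A tail $[M+1,\infty)$ is split into $[M+1,2M+1)$ and $[2M+1,\infty)$.

Every finite cell therefore has the form $[iw+1,(i+1)w+1)$, where $w$ is a power of two. If $w>L$, then $i\ge1$.

Each cell $I$ carries a *charge* $c(I)$, which is 0 when the cell is created.

### 3.2 The algorithm

Repeat the following steps.

1. For each cell $[a,b)$ of each edge $e$, define
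$$\hat f_e(a)=f_e(a),\qquad \hat f_e(k)=\tfrac12\big(f_e(a)+f_e(b)\big)\quad(a<k<b).$$
These are nondecreasing step functions. Compute a certified pair $(\hat x,\hat v)$ for $\hat f$.

2. Call a cell $[a,b)$ of $e$ *active* if its width is at least 2 and $f_e(a)<\hat v_e<f_e(b)$. If no cell is active, return $(\hat x,\hat v)$.

3. For each active cell $I=[a,b)$ of an edge $e$, define
$$\mu(I)=\min\{\hat v_e-f_e(a),\,f_e(b)-\hat v_e\},\qquad
r(I)=\begin{cases}\mu(I)\,(b-a)/2,&b<\infty,\\ \mu(I)\,\hat x_e/2,&b=\infty.\end{cases}$$

4. Let $\lambda$ be the minimum of $(1-c(I))/r(I)$ over the active cells. Add $\lambda r(I)$ to the charge of every active cell. Split one active cell whose charge is now 1.

Each edge has at most one active cell. If $[a,b)$ is active for $e$, then $\hat x_e\in[a,b)$. Indeed, $\hat x_e<a$ would give $\hat v_e\le\hat f_e(a)=f_e(a)$, and $\hat x_e\ge b$ would give $\hat v_e\ge f_e(b)$.

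It follows that all rates $r(I)$ are positive. Hence $\lambda\ge0$, and all charges stay in $[0,1]$.

**Lemma 6.** If $e$ has no active cell, then $f_e(\hat x_e)\le\hat v_e\le f_e(\hat x_e+1)$.

*Proof.* It suffices to show, for each $k\ge1$, that
$$\hat f_e(k)\le\hat v_e\ \Rightarrow\ f_e(k)\le\hat v_e,\qquad
\hat f_e(k)\ge\hat v_e\ \Rightarrow\ f_e(k)\ge\hat v_e.$$
This is clear if $\hat f_e(k)=f_e(k)$. Otherwise $a<k<b$ for a cell with $f_e(a)<f_e(b)$. That cell is not active, so either $\hat v_e\le f_e(a)<\hat f_e(k)$ or $\hat v_e\ge f_e(b)>\hat f_e(k)$. Both implications follow from $f_e(a)\le f_e(k)\le f_e(b)$. ∎

So if the algorithm stops, its output is certified for the true costs. It remains to bound the number of splits.

### 3.3 One iteration

Fix a certified pair $(x^*,v^*)$ for $f$. In a given iteration, put
$$t_e=(x_e^*-\hat x_e)(v_e^*-\hat v_e).$$
By (1), $\sum_et_e=0$.

**Lemma 7.** If $e$ has no active cell, then $t_e\ge0$. If $I$ is the active cell of $e$, then
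$$t_e\ge\begin{cases}\phantom{-}\mu(I)\,|x_e^*-\hat x_e|,&x_e^*\notin I,\\ -\mu(I)\,|x_e^*-\hat x_e|,&x_e^*\in I.\end{cases}$$

*Proof.* We drop the subscript $e$. Suppose there is no active cell. If $x^*>\hat x$, then Lemma 6 gives $v^*\ge f(x^*)\ge f(\hat x+1)\ge\hat v$. The case $x^*<\hat x$ is symmetric.

Now let $I=[a,b)$ be active and write $\mu=\mu(I)$. Recall that $\hat x\in I$. The case $x^*=\hat x$ is trivial, and four cases remain.

- If $x^*\ge b$, then $v^*\ge f(b)\ge\hat v+\mu$.
- If $x^*<a$, then $v^*\le f(x^*+1)\le f(a)\le\hat v-\mu$.
- If $\hat x<x^*<b$, then $a<\hat x+1<b$, so $\hat v\le\frac12(f(a)+f(b))$. Hence $\mu=\hat v-f(a)$, and $v^*\ge f(a)=\hat v-\mu$.
- If $a\le x^*<\hat x$, then $a<\hat x<b$, so $\hat v\ge\frac12(f(a)+f(b))$. Hence $\mu=f(b)-\hat v$, and $v^*\le f(b)=\hat v+\mu$.

Each case gives the stated inequality. ∎

Call a cell of edge $e$ *far* if it is

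- a finite cell of width $w$ whose elements are all at distance at least $w/2$ from $x_e^*$, or
- a tail $[M+1,\infty)$ with $x_e^*\le M/2$.

All other cells are *near*. For a cell $I$ of $e$, define
$$\gamma(I)=\begin{cases}2,&I\text{ is finite and }x_e^*\in I,\\ 2x_e^*/M,&I=[M+1,\infty)\text{ and }x_e^*\in I,\\ 0,&x_e^*\notin I.\end{cases}$$
Neither the classification nor $\gamma$ depends on the iteration.

We claim that the active cell $I$ of an edge $e$ satisfies
$$t_e\ge r(I)\big(\mathbf 1[I\text{ is far}]-\gamma(I)\big).\tag{3}$$
This follows from Lemma 7 and $\hat x_e\in I$, case by case.

- For a far finite cell, $|x_e^*-\hat x_e|\ge w/2$.
- For a far tail, $|x_e^*-\hat x_e|\ge\hat x_e/2$.
- For a finite cell containing $x_e^*$, $|x_e^*-\hat x_e|\le w$.
- For a tail containing $x_e^*$, both loads exceed $M$, so $|x_e^*-\hat x_e|\le\max\{x_e^*,\hat x_e\}\le x_e^*\hat x_e/M$.
- For a near cell not containing $x_e^*$, (3) says only that $t_e\ge0$.

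Edges without an active cell have $t_e\ge0$, and $\sum_et_e=0$. Summing (3) therefore gives
$$\sum_{I\text{ active and far}}r(I)\le\sum_{I\text{ active}}\gamma(I)\,r(I).\tag{4}$$

### 3.4 Counting the splits

Consider any finite number of iterations. Let $\mathcal C$ be the set of all cells of width at least 2 created so far, including tails and cells that have already been split.

Multiply (4) by the $\lambda$ of its iteration and sum over the iterations. This gives
$$\sum_{I\in\mathcal C\text{ far}}c(I)\le\sum_{I\in\mathcal C}\gamma(I)\,c(I)\le\sum_{I\in\mathcal C}\gamma(I).$$
Every cell that was split has charge 1. Hence
$$\#\text{splits}\le\#\{I\in\mathcal C:I\text{ is near}\}+\sum_{I\in\mathcal C}\gamma(I).\tag{5}$$

Fix an edge $e$, and put $\ell_e=\log_2\max\{L,2x_e^*\}$.

A finite cell of width $w>\max\{L,2x_e^*\}$ starts at $w+1$ or later, so it is far. The near finite cells of $e$ in $\mathcal C$ therefore have at most $\ell_e$ different widths. For each width $w$, a near cell must meet the $w-1$ consecutive integers at distance less than $w/2$ from $x_e^*$. So at most two cells of that width are near, and at most one contains $x_e^*$.

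A near tail has $M<2x_e^*$ with $M$ a power of two, so there are at most $\ell_e+1$ near tails.

Thus $e$ contributes at most $3\ell_e+1$ near cells. Its contribution to $\sum\gamma(I)$ is at most
$$2\ell_e+\sum_{j\ge0}\frac{2x_e^*}{2^jL}=2\ell_e+\frac{4x_e^*}{L}.$$

We have $\sum_ex_e^*\le nD\le mL$. By (5) and concavity of the logarithm,
$$\#\text{splits}\le5\sum_e\ell_e+5m\le5m\log_2(L+2nD/m)+5m\le5m\log_2(1+4nD/m)+5m.$$

So the algorithm terminates. Adding the $3m$ initial probes gives the stated bound. There are $O(m\log n)$ iterations, and each solves a minimum-cost flow problem with $O(m\log n)$ arcs. This proves Proposition 5. ∎

## 4. Simulating probes: proof of Theorem 1

Payoffs do not determine the individual edge costs, as observed in [1]. We show that they determine the costs up to a fixed tension, and that each value can then be obtained with two queries.

### 4.1 Preprocessing

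Delete all vertices and edges that lie on no route. Call two distinct edges *twins* if they lie on exactly the same routes. We remove twins by the contraction used in [1].

Suppose $e$ precedes its twin $e'=(y,z)$. Every $o$–$y$ path extends through $e'$ to a route, so it contains $e$. Thus every route through $y$ contains $e$, and hence $e'$. So $e'$ is the only edge leaving $y$.

Contract $e'$, and regard $f_e+f_{e'}$ as the cost of $e$. The graph stays acyclic, routes correspond bijectively, and all payoffs and potential values are preserved.

Repeating this, we may assume that there are no twins. The preprocessing makes no queries. It increases neither $m$ nor $D$, and the bound in Theorem 1 is increasing in both.

If an edge $e$ lies on every route, its load is always $n$. We may then assume that $f_e$ is the constant $f_e(n)$. This changes no payoff, and changes $\Phi$ only by a constant.

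### 4.2 Isolating an edge

We treat paths as edge sets and write $\triangle$ for symmetric difference.

**Lemma 8.** Suppose some route avoids $e$. In polynomial time one can find routes $P,P',Q$, and a set $Q'$ that is either a route or empty, such that
$$e\in P\setminus P',\qquad e\in Q\setminus Q',\qquad(P\triangle P')\cap(Q\triangle Q')=\{e\}.$$

*Proof.* Write $p\preceq q$ if there is a directed path, possibly empty, from $p$ to $q$. Let $e=(y,z)$, and put
$$U=\{p:p\preceq y\},\qquad W=\{q:z\preceq q\}.$$
These sets are disjoint by acyclicity.

Let $s$ be the head of the last edge common to all $o$–$y$ paths, or $s=o$ if there is no such edge. Let $t$ be the tail of the first edge common to all $z$–$d$ paths, or $t=d$ if there is none. Then no edge lies on all $s$–$y$ paths, and no edge lies on all $z$–$t$ paths.

Call $p\in U$ *inner* if $s\preceq p$, and call $q\in W$ *inner* if $q\preceq t$. Every vertex of $U$ lies on an $o$–$y$ path, and every such path visits $s$. So a non-inner $p\in U$ satisfies $p\preceq s$. Likewise, a non-inner $q\in W$ satisfies $t\preceq q$.

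*Claim.* If $p\in U$ is inner and $p'\preceq s$, there are edge-disjoint paths from $p$ and from $p'$ to $y$. Symmetrically, if $q\in W$ is inner and $t\preceq q'$, there are edge-disjoint paths from $z$ to $q$ and to $q'$.

To prove the claim, add a new source with one edge to $p$ and one edge to $p'$. Neither new edge separates the source from $y$. Suppose an old edge $g$ lies on all $p$–$y$ paths. Then $g$ comes after $s$. A $p'$–$s$ path, followed by an $s$–$y$ path avoiding $g$, shows that $g$ does not separate the source from $y$ either. Menger's theorem now gives the claim.

A *bypass* is a directed path from $U$ to $W$, other than the single edge $e$, with no internal vertex in $U\cup W$. No edge of a bypass has both ends in $U$ or both ends in $W$. Every route avoiding $e$ contains a bypass, namely the part from its last vertex in $U$ to its first vertex in $W$.

There is a bypass $B_1$ whose start is inner. If $s=o$, any bypass will do. Otherwise, the edge defining $s$ lies on every route through $e$ and is not a twin of $e$. So some route contains that edge and avoids $e$, and the bypass of this route starts at an inner vertex. Symmetrically, there is a bypass $B_2$ whose end is inner.

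We use the following construction. Let $B$ be a bypass from $p$ to $q$, let $A$ be a $p$–$y$ path, and let $C$ be a $z$–$q$ path. Extend both $AeC$ and $B$ by the same $o$–$p$ prefix and the same $q$–$d$ suffix. This gives two routes, only the first of which contains $e$. Their symmetric difference is $A\cup\{e\}\cup C\cup B$. Here $A$ lies within $U$ and $C$ lies within $W$.

*Case 1: some bypass $B$ has both ends inner.* By the claim, choose $A$ edge-disjoint from an $o$–$y$ path $A'$, and choose $C$ edge-disjoint from a $z$–$d$ path $C'$. Construct $P,P'$ from $A,B,C$. Take $Q=A'eC'$ and $Q'=\emptyset$.

*Case 2: no bypass has both ends inner.* Then $B_1$ and $B_2$ share no edge. Otherwise, following $B_1$ to a shared edge and then following $B_2$ would give a bypass with both ends inner. Also, the start of $B_2$ and the end of $B_1$ are not inner. The claim therefore gives edge-disjoint paths $A_1,A_2$ from the two starts to $y$, and edge-disjoint paths $C_1,C_2$ from $z$ to the two ends. Construct $P,P'$ from $A_1,B_1,C_1$, and $Q,Q'$ from $A_2,B_2,C_2$.

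In both cases the two symmetric differences share only $e$. Every step is a reachability or unit-capacity flow computation. ∎

### 4.3 The queries

**Differences on one edge.** Let $e$ and $P,P',Q,Q'$ be as in Lemma 8, and let $1\le k\le n$. Place $k-1$ of the players $2,\dots,n$ on $P$, and the other $n-k$ on $P'$. Let $b_g(k)$ be the load these players put on edge $g$. Then $b_e(k)=k-1$, and $b_g(k)$ is independent of $k$ whenever $g\notin P\triangle P'$.

Query the cost of player 1 when she is on $Q$, and again when she is on $Q'$. If $Q'$ is empty, skip the second query and use the value 0. The difference of the two answers is
$$\Delta_e(k)=\sum_{g\in Q\setminus Q'}f_g(1+b_g(k))-\sum_{g\in Q'\setminus Q}f_g(1+b_g(k)).$$
By Lemma 8, only the term for $e$ depends on $k$, and that term is $f_e(k)$. Hence
$$\Delta_e(k)-\Delta_e(n)=f_e(k)-f_e(n).\tag{6}$$
If $e$ lies on every route, set $\Delta_e\equiv0$. Then (6) still holds, because $f_e$ is constant.

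**Additive constants.** Placing all players on a route $R$ reveals $F(R)=\sum_{g\in R}f_g(n)$. For each vertex $p$, fix an $o$–$p$ path $T_p$ and a $p$–$d$ path $S_p$. For each edge $e=(p,q)$, two queries give
$$\beta_e=F(T_p\,e\,S_q)-F(T_qS_q)=f_e(n)-\tau_e,$$
where
$$\tau_{(p,q)}=\sum_{g\in T_q}f_g(n)-\sum_{g\in T_p}f_g(n).$$
The vector $\tau$ is unknown, but it is a tension.

**The algorithm.** Obtain all $\beta_e$ and $\Delta_e(n)$ with at most $4m$ queries. After that, any value of
$$\tilde f_e(k):=\beta_e+\Delta_e(k)-\Delta_e(n)=f_e(k)-\tau_e$$
costs at most two queries.

Apply Proposition 5 to $\tilde f$, obtaining a certified pair $(x,v)$. Then $(x,v+\tau)$ is certified for $f$. By Lemma 4, any decomposition of $x$ into routes is a pure equilibrium that minimizes $\Phi$.

The number of queries is at most
$$4m+2\big(5m\log_2(1+4nD/m)+8m\big)=10m\log_2(1+4nD/m)+20m.$$
Each query uses all $n$ players and reads only the cost of player 1. This proves Theorem 1. ∎

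## 5. Lower bounds: proof of Theorem 2

### 5.1 Part (a)

A real-valued answer can carry many bits, so counting outcomes is not enough. We use a rank argument instead. It applies even if a query may return any linear form in the values $f_e(k)$. It therefore also covers single-payoff under-queries, and shows that Proposition 5 is optimal.

**The network.** We may assume $D\le m/2$, since replacing $D$ by $\min\{D,\lfloor m/2\rfloor\}$ changes the claimed bound only by a constant factor. Put
$$s=\lfloor m/D\rfloor-1,\qquad K=\max\{1,\lfloor n/s\rfloor\},\qquad\kappa=\lfloor\log_2(K+1)\rfloor.$$
Then $sD\ge m/3$ and $K+1\ge\max\{2,nD/m\}$. It suffices to show that $sD\kappa$ queries are necessary.

Take $D$ bundles of parallel links, connected in series. Each bundle has one *neutral* link of constant cost 1 and $s$ *hard* links. The unknown is the table of values $f_e(k)$ on the hard links. Each answer is a known constant plus a linear form in this table.

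**The adversary's state.** For each hard link, the adversary keeps integers $0\le l_e\le u_e\le K$. Initially $l_e=0$ and $u_e=K$. An entry $(e,k)$ is *pinned* if $l_e<k\le u_e$, and *free* otherwise. A table *fits* the state if, on each hard link,

- the entries with $k\le l_e$ are strictly increasing and lie in $(0,1)$;
- the pinned entries equal 1;
- the entries with $k>u_e$ are strictly increasing and exceed 1.

Let $A$ be the matrix whose rows are the linear forms queried so far. The adversary maintains two invariants:

1. It holds a fitting table that is consistent with all its answers.
2. The columns of $A$ indexed by free entries span the column space of $A$.

Both are easily satisfied at the start.

**Shrinking.** The adversary can always raise some $l_e$ or lower some $u_e$ while keeping both invariants.

To do so, define a direction $\delta$ on the newly freed entries. Make it strictly increasing in $k$, negative on entries freed by raising $l_e$, and positive on entries freed by lowering $u_e$. Set $\delta=0$ on the entries that remain pinned. By invariant 2, we can choose $\delta$ on the previously free entries so that $A\delta=0$.

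Add a sufficiently small positive multiple of $\delta$ to the table. This preserves all answers and all existing strict inequalities, and the new table fits the new state. Invariant 2 persists because more columns are free.

**Answering a query.** Appending a row raises the rank of $A$ by at most one, and does not lower the rank of the free columns. So if the new row would break invariant 2, freeing a single pinned entry $(e,k)$ repairs it.

In that case the adversary first shrinks, using the old matrix. It sets either $u_e=k-1$ or $l_e=k$, whichever leaves more entries pinned. In a tie it sets $u_e=k-1$. In all cases it then answers according to its current table.

Each query thus shrinks at most one link, and divides $u_e-l_e+1$ by at most 2.

**Conclusion.** After fewer than $sD\kappa$ queries, some hard link $g$ has been shrunk fewer than $\kappa$ times. Hence $l_g<u_g$.

Put $\theta_e=l_e$ for $e\ne g$, and let $\theta_g$ be either $l_g$ or $u_g$. Shrinking every link to $l_e=u_e=\theta_e$ gives two games that are both consistent with all the answers. In each game, $f_e(k)<1$ for $k\le\theta_e$ and $f_e(k)>1$ for $k>\theta_e$.

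In each bundle the thresholds sum to at most $n$. If $n\ge s$, this holds because $sK\le n$. If $n<s$, then $K=1$ and every shrink during the queries was a tie. So every $l_e$ stayed 0, and the sum is at most 1.

Every pure equilibrium has load exactly $\theta_e$ on each hard link. A player on a link with larger load would move to the neutral link. Given that, if some link has smaller load, then the neutral link of its bundle has a player, and she would move to that link.

The two games therefore have no pure equilibrium in common, and the algorithm fails on one of them. ∎

### 5.2 Part (b)

The bound $\Omega(\log n)$ already holds on parallel links, as shown in Section 6.2. We prove $\Omega(m)$ for every $n\ge2$. We may assume that $k=\lfloor m/2\rfloor\ge2$.

Take a path $o=p_0,p_1,\dots,p_k=d$, called the *spine*. For $1\le j\le k$, add a *shortcut* from $o$ to $p_j$ with constant cost $2j$. Let $R_0$ be the spine, and let $R_j$ be the route that uses shortcut $j$.

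Choose a hidden index $h\in\{1,\dots,k-1\}$. The $j$-th spine edge costs 0 at loads below $n$. At load $n$ it costs 3 if $j=h$, costs 1 if $j=h+1$, and costs 2 otherwise.

Let $i$ be the largest route index used in a profile. The spine edges with load $n$ are exactly those after $p_i$. So a player on $R_j$ pays
$$2j+2(k-i)-\mathbf 1[i=h].$$
A payoff query therefore reveals only whether $i=h$.

Suppose a player uses $R_j$ with $j\ge1$, and some other player uses an index at least $j$. She can then switch to $R_0$ without changing $i$, and save $2j$. Hence in an equilibrium at least $n-1$ players use $R_0$. The remaining player pays $2k-\mathbf 1[i=h]$ for choosing $R_i$, so she chooses $R_h$.

Thus every pure equilibrium identifies $h$. A deterministic algorithm with $q$ queries succeeds for at most $q+1$ values of $h$. By averaging over $h$, a randomized algorithm needs $q+1\ge\frac23(k-1)$. ∎

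## 6. Parallel links: proof of Theorem 3

### 6.1 Upper bound

Order the *items* $(i,k)$, for $1\le i\le m$ and $1\le k\le n$, lexicographically by $(f_i(k),i,k)$. Call the $n$ smallest items *selected*. On link $i$ the selected items are $(i,1),\dots,(i,x_i^*)$ for some $x_i^*\ge0$.

The loads $x^*$ form an equilibrium. Indeed, if $x_i^*\ge1$ and $j\ne i$, then $(i,x_i^*)$ is selected and $(j,x_j^*+1)$ is not. So $f_i(x_i^*)\le f_j(x_j^*+1)$.

Finding $x^*$ is a selection problem in sorted columns. We adapt the halving and weighted-median pruning ideas of Frederickson and Johnson [8]. The additional point is to keep the total load of each round small, so that the round takes few payoff queries.

**Lemma 9.** Given loads $1\le y_i\le n$ on a set of distinct links, with total $Y$, all the values $f_i(y_i)$ can be read with at most $2+2Y/n$ payoff queries.

*Proof.* We pack greedily, as in [1]. Add links to a group until the next link would take the group's total above $n$, and then start a new group. Two consecutive groups have total more than $n$, so there are at most $1+2Y/n$ groups. If one group contains all $m$ links, split it in two. Query each group once, placing the spare players on a link outside the group. ∎

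We maintain bounds $l_i\le x_i^*\le u_i$, initially $l_i=0$ and $u_i=n$.

**Phase 1.** Read every $f_i(1)$, using $O(1+m/n)$ queries. Keep the $\min\{m,n\}$ links with the smallest first items. No item of any other link is selected, so set $u_i=0$ for those links.

**Phase 2.** While $s\ge2$ links are kept, put $h=\lceil s/2\rceil$ and $k=\lceil n/h\rceil$, and read $f_i(k)$ on the kept links. The total load is $sk\le2n+s\le3n$, so this takes at most 8 queries.

Keep only the $h$ links with the smallest items $(i,k)$. For each discarded link $j$, at least $hk\ge n$ items precede $(j,k)$. So we may set $u_j=k-1$. The bounds set in one round sum to at most $(s-h)n/h\le n$.

There are at most $\lceil\log_2n\rceil$ rounds, and the last kept link has $u_i=n$. At the end of this phase,
$$\sum_iu_i\le W_0:=n(1+\lceil\log_2n\rceil).$$

**Phase 3.** Call an item $(i,k)$ *undecided* if $l_i<k\le u_i$. Put
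$$w_i=u_i-l_i,\qquad W=\sum_iw_i,\qquad r=n-\sum_il_i.$$
Among the undecided items, exactly the $r$ smallest are selected. While $W>0$, perform the following round.

Suppose first that $r\le W/2$. On each link with $w_i>0$, read the $\lceil3w_i/4\rceil$-th smallest undecided item, and call it the link's *marker*. Sort these links by their markers. Let $j$ be the first link at which the running sum of the $w_i$ exceeds $2W/3$.

More than $\frac34\cdot\frac23W=W/2\ge r$ undecided items are at most the marker of $j$. So that marker is not selected, and neither is any later marker. On $j$ and all later links, lower $u_i$ to exclude the marker. These links have total weight at least $W/3$, and each loses at least $w_i/4$ undecided items. So $W$ falls by at least $W/12$.

If $r>W/2$, apply the same procedure in the reversed order, in which the $W-r<W/2$ unselected items come first. It identifies at least $W/12$ undecided items as selected, and we raise the corresponding $l_i$.

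The loads read in a round sum to at most $\sum_iu_i\le n+W$. By Lemma 9, the round takes at most $4+2W/n$ queries. Since $W$ decreases geometrically, Phase 3 takes
$$O(\log W_0+W_0/n)=O(\log n)$$
queries. When $W=0$ we know $x^*$. The three phases together use $O(m/n+\log n)$ queries.

### 6.2 Lower bound

First, let one hidden link have constant cost 0, and let all other links have constant cost 1. Every equilibrium puts all players on the hidden link. A query tests at most $n$ links, so a deterministic algorithm with $q$ queries succeeds for at most $qn+1$ choices of the hidden link. By averaging, a randomized algorithm needs $qn+1\ge2m/3$.

Second, use the step-function instance of [1]. Link 1 costs 0 up to a hidden load $\theta\in\{0,\dots,n\}$, and costs 2 above it. Link 2 costs 1, and all other links cost 3. Every pure equilibrium has load $\theta$ on link 1. Each query has at most two possible answers, so a deterministic algorithm succeeds for at most $2^q$ values of $\theta$. By averaging, a randomized algorithm needs $2^q\ge\frac23(n+1)$.

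Together these give $q=\Omega(m/n+\log n)$ for all $m,n\ge2$. This proves Theorem 3. ∎
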